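\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proof}{\noindent{\it Proof:}}{\mbox{}\hfill$\Box$\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Preg}{\mathcal{P}_{\mathrm{reg}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\noindent{\bf\huge Which Mahler measures in two variables are regulators?}
\bigskip
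\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} The Mahler measure $m(P)$ of a polynomial in two
variables is sometimes a combination of special values of L-functions and
sometimes appears not to be. We attach three explicit obstructions to every $P$
with real algebraic coefficients, with no condition on the genus, the
singularities or the Newton polygon. The formal period underlying $m(P)$ is of
regulator type if all three vanish. Otherwise it is transcendental over all
periods of that type. A $K$-theoretic form of the same conditions gives a formula
for the real number $m(P)$ in terms of a regulator on $K_2$ of a complete curve, a
Borel regulator and logarithms. This answers a question of Bornhorn and accounts
for the three examples of Boyd that he left unexplained.

\section{Introduction}

For a non-zero Laurent polynomial $P(x,y)$ with complex coefficients put
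\[
m(P):=\int_0^1\!\!\int_0^1\log|P(e^{2\pi is},e^{2\pi it})|\,ds\,dt .
\]
The first link between these numbers and L-functions was Smyth's formula
\cite{Sm}
\begin{equation}\label{smyth}
m(1+x+y)=L'(\chi_{-3},-1),
\end{equation}
where $\chi_{-f}$ is the odd quadratic character of conductor $f$. Deninger
\cite{De} wrote $m(P)$ as the integral of a regulator form along a path $\gamma$
on the curve $P=0$. Suppose that $\gamma$ is closed and that $P$ is tempered, which
means that the zeros of its edge polynomials are roots of unity. Then the integral
is a regulator on $K_2$ of the complete curve \cite{RV}. In this way Beilinson's
conjectures \cite{Be} explain many of the formulas $m(P)\in\Q\,L'(E,0)$ which Boyd
\cite{Boyd} found by experiment.

Outside this situation the experiments show several kinds of behaviour. Bornhorn
\cite{Bo} discusses the following polynomials of Boyd, all tempered and of genus
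$1$:
\begin{align*}
P_1&=(x^2+1)^2y^2+2xy+1,\\
P_2&=(x^2+x+1)y^2+(x^4-x^3-6x^2-x+1)y+x^2(x^2+x+1),\\
P_3&=x^2y^2+x+y+1 .
\end{align*}
Numerically $m(P_1)$ involves one elliptic and one Dirichlet L-value, and $m(P_2)$
involves two Dirichlet L-values. No formula at all was found for $m(P_3)$. Bornhorn
asked what distinguishes such examples. He argued heuristically that a formula
should exist when all differences of end points of $\gamma$ are torsion. There are
also non-tempered polynomials that do have a formula \cite{LSZ,MS}.

We give a criterion which is necessary and sufficient for arbitrary $P$. It
consists of a condition (T) on the tame symbols of $\{x,y\}$, a condition (B) on
the point of the Jacobian defined by the boundary of $\gamma$, and the vanishing
(D) of a Dehn invariant. The results are these.
\begin{itemize}
\item Suppose that (T), (D) and a $K$-theoretic form of (B) hold. Then $2\pi m(P)$
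is the sum of a regulator on $K_2$ of the complete curve, a Borel regulator and
products of logarithms. For tempered $P$ it suffices that one point of the
Jacobian be torsion, and the boundary then shows which Dirichlet characters can
occur. See Theorem \ref{formula} and Corollary \ref{galois}.
\item The formal period underlying $m(P)$ is of regulator type if and only if (T),
(B) and (D) hold. Otherwise it is transcendental over a ring which contains all
formal pure periods, Beilinson regulators and heights. See Theorem \ref{main}.
\item Every linear relation between formal Mahler measures in two variables is
accounted for by an algebraic correspondence, as in the regulator method. See
Theorem \ref{relations}.
\item Boyd's formulas for $P_1$ and $P_2$ are true. The polynomial $P_3$ violates
(B), and so does a reciprocal tempered polynomial of genus $1$. See chapter
\ref{five}.
\end{itemize}
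These four statements are unconditional. Two things are not proved here. Passing
from the transcendence of a formal period to that of a real number requires
Grothendieck's period conjecture. Passing from a $K_2$-regulator to $L'(E,0)$
requires Beilinson's conjecture in general, so Boyd's conjecture for the family
$x+1/x+y+1/y+n$ remains open (cf.\ \cite{Ro}).

The case where the symbol $\{x,y\}$ vanishes, or where the curve is rational, goes
back to \cite{BRV,Ma,Va}; see also \cite{GM}. Corollary \ref{galois} extends
Vandervelde's use of Galois descent \cite{Va} to higher genus. Samart \cite{Sa} and
Zheng \cite{Zh} treat particular open paths, but they evaluate a modified integral
instead of $m(P)$. Trieu \cite{Tr} gives sufficient conditions for a formula in
three variables. Our Lemma \ref{abel} is a close relative of the reduction of the
Chow dilogarithm to the classical one \cite{Go2,Ru}. Using $P(x,y)$ together with
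$P(1/x,1/y)$ is an idea of Maillot. We follow Goncharov \cite{Go1} in reading a
Dehn invariant off a mixed Hodge structure, and Brown \cite{Br} in measuring a
period by the action of a unipotent group.

\bigskip
\noindent{\bf Contents}
\begin{enumerate}
\item Mahler measures and three obstructions
\item Formulas of mixed type
\item The formal period
\item Curves of genus $1$
\item Examples
\end{enumerate}

\section{Mahler measures and three obstructions}\label{one}

We begin with notation. Let $k=\overline{\Q}\subset\C$. Multiplicative groups,
$K$-groups, divisors, chains and homology groups are always tensored with $\Q$. A
curve $C$ is smooth and projective over $k$ but may be disconnected. In that case
$K_2(k(C))$, $\Lambda^2k(C)^*$ and degrees are taken component by component.

The tame symbol $\partial_p$ is normalized by
$\partial_p\{a,f\}=a^{\operatorname{ord}_pf}$ for $a\in k^*$. Put
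\[
\partial\xi=\sum_p\partial_p\xi\otimes(p)\in k^*\otimes\operatorname{Div}^0(C),
\qquad K_2(C)=\ker\partial .
\]
We have $K_2(\mathbb P^1)=K_2(k)=0$ by theorems of Milnor and Garland.

Let $D$ be the Bloch--Wigner dilogarithm, and let $\delta[a]=a\wedge(1-a)$, with
$\delta[0]=\delta[1]=\delta[\infty]=0$. We extend both linearly to
$\Q[\mathbb P^1(k)]$. An element $\beta$ with $\delta\beta=0$ is a \emph{Bloch
element}. It defines a class in $K_3(k)$ with Borel regulator $D(\beta)$ (see
\cite{Za}). The closed form
\[
\eta(f\wedge g)=\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f
\]
satisfies $\eta(f,1-f)=dD(f)$.

If $\partial\xi$ is supported outside an open set $U$, we have the regulator
$r(\xi):H_1(U)\to\C/(2\pi i)^2\Q$ of Bloch and Beilinson. On a loop $c$ based at
$p$ it is given by
\[
r\{f,g\}(c)=\int_c\log f\,\frac{dg}{g}-\log g(p)\int_c\frac{df}{f}.
\]
It commutes with pull-backs and transfers, and its imaginary part is
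$\int_c\eta(f,g)$. Its value on a small loop around $p$ is
$2\pi i\log\partial_p\xi$.

\begin{lemma}\label{local}
Suppose that $\Xi\in\Lambda^2k(C)^*$ has trivial tame symbol at $p$. Then
$\eta(\Xi)$ has a continuous primitive near $p$, and $\Xi$ has a well defined value
$\Xi(p)\in\Lambda^2k^*$. For $\Xi=f\wedge(1-f)$ this value is $\delta[f(p)]$.
\end{lemma}

\begin{proof}
Let $t$ be a local parameter. After passing to a multiple we can write
$\Xi=\Xi'+t\wedge w$, where $w(p)=1$ and $\Xi'$ involves only units at $p$. We have
\[
\eta(t,w)=d(\log|t|\arg w)-\Imm(\log w\,dt/t),
\]
and $\log w\,dt/t$ is holomorphic at $p$. This gives the primitive. Put
$\Xi(p)=\Xi'(p)$, which is independent of $t$ because $w(p)=1$. In other words, we
replace each function by its leading coefficient. The last claim follows.
\end{proof}

Now let $P\ne0$ be a Laurent polynomial with coefficients in $k\cap\R$. This covers
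all algebraic coefficients, since $m(P\overline P)=2m(P)$. We assume that $P$ has no
factor $x-c$ with $c\ne 0$, and that its leading coefficient in $y$ is
$\lambda x^a$ times a product of cyclotomic polynomials. A substitution
$x\mapsto xy^n$ with $n$ large always achieves this and does not change $m(P)$.

Let $C$ be the disjoint union of the smooth projective models of the irreducible
factors of $P$, each repeated according to its multiplicity. Let $U\subset C$ be
the complement of the zeros and poles of $x$ and $y$. Complex conjugation acts on
$C(\C)$.

\begin{lemma}\label{path}
There is a $1$-chain $\gamma$ in $U$ with $\overline\gamma=-\gamma$ and
\begin{equation}\label{jensen}
m(P)=\log|\lambda|+\frac1{2\pi}\int_\gamma\eta(x,y).
\end{equation}
Its boundary is supported on algebraic points with $|x|=|y|=1$, and
$(x\wedge y)(\partial\gamma)=0$.
\end{lemma}

\begin{proof}
As in \cite{De}, take the closure of $\{|x|=1,\ |y|>1\}$, oriented by decreasing
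$\arg x$. Then (\ref{jensen}) is Jensen's formula. The boundary lies in the
frontier of a semi-algebraic curve defined over $k\cap\R$, so it consists of
algebraic points of the torus.

The chain can leave $U$ only at a pole of $y$ at which $x$ is a root of unity. The
tame symbol is trivial there. By Lemma \ref{local} we may push $\gamma$ off these
points, and then replace it by $(\gamma-\overline\gamma)/2$.

Finally, conjugate points occur in $\partial\gamma$ with opposite coefficients, and
on the torus $\overline x\wedge\overline y=x^{-1}\wedge y^{-1}=x\wedge y$.
\end{proof}

We fix the chain $\gamma$ just constructed. Let $J$ be the Jacobian of $C$, so that
$H_1(C)\subset\Lie J=H^0(C_\C,\Omega^1)^\vee$. The \emph{period} of a chain is the
element of $\Lie J$ given by integration. Let $v$ be the period of $\gamma$, and
let $b\in J(k)$ be the class of the divisor $\partial\gamma$. We call $b$ the
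\emph{boundary point}. We define abelian subvarieties $B_0\subset B_1\subset J$:
\begin{itemize}
\item $B_1$ is the smallest one with $v\in\Lie B_1$.
\item $B_0$ is the smallest one containing a non-zero multiple of $b$ (so $B_0=0$ if
$b$ is torsion). Equivalently, it is the smallest one with $v\in\Lie B_0+H_1(C)$.
\end{itemize}

A correspondence is a rational combination of diagrams
$C\xleftarrow{p}Y\xrightarrow{q}C$ of finite maps. It acts on chains by
$e_*=q_*p^*$, and on symbols, divisors and forms by $e^*=p_*q^*$. By Poincar\'e's
reducibility theorem we can choose correspondences $e_0,e_1$ which induce
projectors of $J$ onto $B_0,B_1$. We take $e_i=0$ if $B_i=0$, and otherwise
$e_i=\mathrm{id}$ if $B_i=J$.

For $Z\in\operatorname{Div}^0(C)$ let $\omega_Z$ be the unique differential with at
most simple poles, residue divisor $Z$ and purely imaginary periods. By uniqueness
it is compatible with pull-backs and traces, and $\omega_{\divi f}=df/f$. Write
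\[
\partial\{x,y\}=\sum_ja_j\otimes Z_j
\]
with multiplicatively independent $a_j\in k^*$. Our first condition is:
\begin{itemize}
\item[(T)] Each divisor $e_1^*Z_j$ is principal. Equivalently, each $Z_j$ has
torsion image under $\operatorname{Pic}^0(C)=J^\vee\to B_1^\vee$.
\end{itemize}
If it holds, then $e_i^*Z_j=\divi f_{ij}$ for $i=0,1$, and we obtain classes
\[
\xi_i:=e_i^*\{x,y\}-\sum_j\{a_j,f_{ij}\}\in K_2(C).
\]
The other two conditions are:
\begin{itemize}
\item[(B)] $r(\xi_0)=0$.
\item[(D)] $\kappa:=\sum_ja_j\wedge c_j$ vanishes in $\Lambda^2\C^*$, where
$c_j:=\exp\int_\gamma\omega_{Z_j}$.
\end{itemize}
By (B$^*$) we mean the condition $\xi_0=0$. It implies (B). The converse holds if
$r$ is injective on $K_2(C)$, as is conjectured.

\begin{remark}\label{special}
\begin{enumerate}
\item $P$ is tempered if and only if $\partial\{x,y\}=0$ \cite{RV}. Then (T) and (D)
hold trivially, and (B) says that $r\{x,y\}$ vanishes on $H_1(B_0)$.
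\item If $b$ is torsion, then (B$^*$) holds whenever (T) does.
\item If $J$ is simple and $v\neq0$, then (T) says that every $Z_j$ is torsion in
$J$.
\item In chapters \ref{two} and \ref{three} we use only the properties of $\gamma$
stated in Lemma \ref{path}. The results therefore apply to a rational combination
$\sum q_im(P_i)$, with $C$ the disjoint union of the curves and
$\gamma=\sum q_i\gamma_{P_i}$.
\end{enumerate}
\end{remark}

\section{Formulas of mixed type}\label{two}

The integral of $\eta$ along an open path is not an invariant of a class in $K_2$.
It becomes one if we record the end points and work in the group
\[
\mathcal E:=(\R\oplus\Lambda^2\C^*)\big/
\{(D(\beta),\delta\beta)\mid\beta\in\Q[\mathbb P^1(k)]\}.
\]
Let $\mathcal L\subset\R$ be the $\Q$-span of the numbers $\theta\log|a|$ with
$\theta\in\R$ and $a,e^{i\theta}\in k^*$. We use the same letter for the image of
$\mathcal L\oplus0$ in $\mathcal E$.

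For the moment let $C$ be any curve. Let $\xi\in K_2(k(C))$ be represented by
$\Xi\in\Lambda^2k(C)^*$, and write $\partial\xi=\sum a_j\otimes Z_j$ with
independent $a_j$. Let $c$ be a chain with algebraic boundary which avoids the
support of $\partial\xi$. We put
\[
[c,\xi]:=\Bigl(\int_c\eta(\Xi),\ \
\Xi(\partial c)-\sum_ja_j\wedge\exp\int_c\omega_{Z_j}\Bigr)\in\mathcal E .
\]
This makes sense by Lemma \ref{local}. It is independent of $\Xi$, because
$f\wedge(1-f)$ contributes $(D(\beta),\delta\beta)$ with $\beta=f_*\partial c$. For
$a\in k^*$ the definition gives
\begin{equation}\label{dec}
[c,\{a,f\}]=\Bigl(\log|a|\int_cd\arg f,\ 0\Bigr)\in\mathcal L .
\end{equation}

\begin{lemma}\label{proj}
Let $h:C\to C'$ be a finite map. For chains avoiding the supports of the tame
symbols and their images and preimages we have
\[
[c,h^*\xi']=[h_*c,\xi'],\qquad[h^*c',\xi]=[c',h_*\xi].
\]
\end{lemma}

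\begin{proof}
The first formula is clear from the definition. For the second we may assume that
both curves are connected. Let $g:\widetilde C\to C'$ be the Galois closure, and
let $\varphi$ run over the maps $\widetilde C\to C$ over $C'$. Then
$g^*h_*\xi=\sum\varphi^*\xi$. Choose a lift $\tilde c$ of $c'$, so that
$h^*c'=\sum\varphi_*\tilde c$. The first formula gives
\[
[h^*c',\xi]=\sum_\varphi[\tilde c,\varphi^*\xi]=[\tilde c,g^*h_*\xi]=[c',h_*\xi].
\]
\end{proof}

\begin{lemma}\label{abel}
If the period of $c$ is zero, then $[c,\xi]\in\mathcal L$. If moreover
$\xi\in K_2(C)$, then $[c,\xi]=0$.
\end{lemma}

\begin{proof}
We may assume that $C$ is connected and that $c$ has integer coefficients. Suppose
first that $c$ is closed. It is then homologous to zero in $C$. Outside the support
of $\partial\xi$ it is therefore homologous to a sum of small loops, and the loop
around $p$ contributes $(2\pi\log|\partial_p\xi|,0)$.

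If $c$ is not closed, Abel's theorem gives a non-constant $h\in k(C)$ with
$\divi h=\partial c$. Let $c'$ be a path from $\infty$ to $0$ in $\mathbb P^1$ which
avoids the image of the support of $\partial\xi$. The trace of a holomorphic form
to $\mathbb P^1$ vanishes, so $h^*c'$ has period zero. The first case thus applies
to $c-h^*c'$. By Lemma \ref{proj} we have $[h^*c',\xi]=[c',h_*\xi]$. Since
$K_2(\mathbb P^1)=0$, we have $h_*\xi=\sum\{a_j,g_j\}$ with $\divi g_j=h_*Z_j$, and
(\ref{dec}) applies.

If $\partial\xi=0$, all these contributions are zero.
\end{proof}

We return to the polynomial $P$.

\begin{theorem}\label{formula}
Assume {\rm(T)} and {\rm(B$^*$)}. Then there are $\gamma_1\in H_1(C)$,
$\beta\in\Q[\mathbb P^1(k)]$ and $\ell\in\mathcal L$ such that
$\delta\beta=-\kappa$ and
\begin{equation}\label{mixed}
m(P)=\log|\lambda|+\frac1{2\pi}\Bigl(\Imm r(\xi_1)(\gamma_1)+D(\beta)+\ell\Bigr).
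\end{equation}
In particular $\beta$ is a Bloch element if {\rm(D)} holds. If $P$ is tempered, we
can take $\ell=0$ and replace $\xi_1$ by $\{x,y\}$.
\end{theorem}

\begin{proof}
Write $v=v_0+v_1$ with $v_0\in\Lie B_0$ and $v_1\in H_1(C)$. Then
$v_1\in H_1(B_1)$. Choose a cycle $\gamma_1$ with period $v_1$, and a chain
$\gamma_0$ with period $v_0$ and algebraic boundary. We can make both avoid any
given finite set, because $\partial\gamma_0$ may be moved in its divisor class.

The chain $\gamma-e_{0*}\gamma_0-e_{1*}\gamma_1$ has period zero. By Lemmas
\ref{abel} and \ref{proj} and by (\ref{dec}) we have, modulo $\mathcal L$,
\[
[\gamma,\{x,y\}]\equiv\sum_{i=0}^1[\gamma_i,e_i^*\{x,y\}]
\equiv[\gamma_0,\xi_0]+[\gamma_1,\xi_1]=(\Imm r(\xi_1)(\gamma_1),\,0).
\]
By Lemma \ref{path} the left side is $(2\pi m(P)-2\pi\log|\lambda|,\,-\kappa)$. This
proves (\ref{mixed}).

If $P$ is tempered, the congruences are equalities. Moreover
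$r(\xi_1)(\gamma_1)=r\{x,y\}(e_{1*}\gamma_1)=r\{x,y\}(\gamma_1)$.
\end{proof}

\begin{corollary}\label{galois}
Let $P$ be tempered with rational coefficients, and suppose that $b$ is torsion, so
that $v\in H_1(C)$. Then
\[
m(P)=\log|\lambda|+\frac1{2\pi}\int_v\eta(x,y)+\frac1{2\pi}D(\beta)
\]
for a Bloch element $\beta$. Its class in $K_3(k)$ is killed by every element of
$\Q[\gal(k/\Q)]$ which kills the divisor $\partial\gamma$. In particular, suppose
that $\partial\gamma$ is a sum of divisors on which the Galois group acts through
odd quadratic characters $\chi_1,\dots,\chi_n$. Then
\[
D(\beta)/\pi\in\Q\,L'(\chi_1,-1)+\dots+\Q\,L'(\chi_n,-1).
\]
\end{corollary}

\begin{proof}
A principal divisor $\Delta$ bounds a chain of period zero, which is unique up to
homology. Let $\Phi(\Delta)$ be the integral of $\eta(x,y)$ along this chain. Then
$\Phi$ is linear, and $\int_\gamma\eta=\int_v\eta+\Phi(\partial\gamma)$.

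The proof of Lemma \ref{abel} computes $\Phi$ algebraically. Let $\Delta=\divi h$
on one component of $C$. On the Galois closure of $h$ there is an identity
$\sum_\varphi\varphi^*(x\wedge y)=\sum n_if_i\wedge(1-f_i)$. Choose points
$p_0,p_\infty$ above $0,\infty$ and put
$\beta=\sum n_i([f_i(p_0)]-[f_i(p_\infty)])$. Then $\Phi(\Delta)=D(\beta)$ and
$\delta\beta=(x\wedge y)(\Delta)$. Applying $g\in\gal(k/\Q)$ to these data gives
$\Phi(g\Delta)=D(g\beta)$.

By linearity we get such a $\beta$ for $\Delta=\partial\gamma$. It is a Bloch
element by Lemma \ref{path}. If $\rho\,\partial\gamma=0$, then $D(g\rho\beta)=0$ for
all $g$, so $\rho\beta=0$ in $K_3(k)$ by Borel's theorem. In the last situation
$\beta$ is therefore a sum of classes which descend to the quadratic fields of the
$\chi_i$. Borel's theorem also gives their regulators.
\end{proof}

Thus Bornhorn's condition is sufficient, but only one particular combination of
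the end points matters.

\section{The formal period}\label{three}

In this chapter we show that the three conditions are necessary. We first recall
the Tannakian facts that we use.

Let $M$ be a graded-polarizable mixed $\Q$-Hodge structure with Mumford--Tate group
$G$, and put $\uu=W_{-1}\Lie G$. The subobjects of $M$ are its $G$-stable
subspaces. A subquotient is semisimple if and only if $\uu$ acts trivially on it.
Put
\[
\nn:=[\uu,W_{-2}\uu]\subset W_{-3}\uu .
\]
Morphisms are strict for $W$. Hence, if $M'$ lies in the Tannakian category
generated by $M$, then $\uu$, $W_i\uu$ and $\nn$ map onto the corresponding objects
for $M'$. We may therefore enlarge $M$ whenever this is convenient.

Let $\mathcal P$ be the ring of formal periods of Nori motives over $k$, with
$2\pi i$ inverted \cite[ch.~13]{HM}. It is spanned by symbols $[M,\omega,\sigma]$,
where $\sigma$ lies in the Betti realization of $M$ and $\omega$ is a linear form on
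the de Rham realization. The \emph{period conjecture} says that the evaluation
$[M,\omega,\sigma]\mapsto\omega(\sigma)$ is injective. The group $G$ is contained in
the motivic Galois group of $M$. It therefore acts algebraically, by ring
automorphisms, on the formal periods of the category generated by $M$. The action is
given by $\sigma\mapsto g\sigma$.

We say that a motive is of \emph{regulator type} if $\nn=0$ for its Hodge
realization. These motives form a Tannakian category, so their periods form a
subring $\Preg\subset\mathcal P$. Let $\mathbb L\subset\C$ be the field generated by
the values of these periods.

An extension of one semisimple object by another is of regulator type, because then
$\uu^2=0$. So is a motive whose weights lie in an interval of length $2$. Thus
$\mathbb L$ contains all pure periods, logarithms of algebraic numbers, Beilinson
regulators and heights. According to Beilinson's conjectures it contains the
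leading coefficient of every motivic L-function at every integer. For Dirichlet
characters, and for $L'(E,0)$ with $E$ an elliptic curve over $\Q$, this is a
theorem \cite{Be}.

\medskip
Next we write $m(P)$ as a period. Let $\Sigma$ be the support of $\partial\gamma$,
let $\nu=(x,y):U\to\Gm^2$, and let $\iota$ be inversion on $\Gm^2$. We have
$\nu(p)=\iota\nu(\overline p)$ for $p\in\Sigma$. Glue two copies of $U$ by
identifying each $p\in\Sigma$ in the first with $\overline p$ in the second. The
result is an affine curve $X$, which maps to $\Gm^2$ by $\nu$ and $\iota\nu$.
Exchanging the copies is an involution of $X$ compatible with $\iota$.

Let $H$ be the invariant part of the relative homology $H_2(\Gm^2,X)$. (To get an
honest pair, embed $X$ equivariantly in $\Gm^2\times\mathbb A^N$.) Since $H_2(X)=0$
and $\iota$ acts by $-1$ on $H_1(\Gm^2)$, there is an exact sequence of motives
\begin{equation}\label{ext}
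0\to\Q(2)\to H\to H'\to0,\qquad H_1(U)\subset H'\subset H_1(U,\Sigma).
\end{equation}
Here $H'$ is the first homology of $U/(p\sim\overline p)$, so it contains $\gamma$.
We have $W_{-3}H=\Q(2)$ and $W_{-1}H'=H_1(U)$. The space $W_{-2}H'$ is spanned by
the small loops around the points of $C-U$, and
$H/W_{-2}H\subset H_1(C,\Sigma)$.

Complex conjugation fixes the class of the torus in $\Q(2)$. Hence $\gamma$ has a
unique lift $\sigma\in H$ with $\overline\sigma=-\sigma$. The logarithmic form
$\Omega=\frac{dx}x\wedge\frac{dy}y$ defines an element of $F^2H^\vee$, and
$\Omega(\sigma)$ is purely imaginary. Since $\Imm\Omega=d\eta(x,y)$ on $\Gm^2$,
Stokes' theorem gives $\Omega(\sigma)=i\int_\gamma\eta(x,y)$. So the formal period
\[
\mm(P):=\log|\lambda|+(2\pi i)^{-1}[H,\Omega,\sigma]\in\mathcal P
\]
has the value $m(P)$. Here $\log|\lambda|$ denotes the formal period of a Kummer
motive.

For a subobject $V$ of $H'$ we write $\widetilde V$ for its preimage in $H$.

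\begin{lemma}\label{split}
The sequence {\rm(\ref{ext})} splits over a sub-Hodge structure $V\subset H_1(U)$ if
and only if $r\{x,y\}$ vanishes on $V$.
\end{lemma}

\begin{proof}
If $h\in H$ lifts $c\in H_1(U)$, then $\Omega(h)\equiv r\{x,y\}(c)$ modulo
$(2\pi i)^2\Q$, by Stokes' theorem. Since $F^2V^\vee=0$, the form $\Omega$ vanishes
on the image of any splitting. Conversely, if $\Omega$ maps $\widetilde V$ to
$(2\pi i)^2\Q$, then it is a morphism $\widetilde V\to\Q(2)$ and a retraction.
\end{proof}

Let $B\subset J$ be an abelian subvariety. If two subobjects of $H_1(U)$ have image
$H_1(B)$ in $H_1(C)$, then so does their intersection, because
$\operatorname{gr}^W$ is exact. So there is a smallest such subobject $V(B)$. It is
the only one which has no quotient isomorphic to $\Q(1)$. Put $V_i=V(B_i)$. Then
$V_0\subset V_1$.

\begin{lemma}\label{translate}
Condition {\rm(T)} holds if and only if $r\{x,y\}$ vanishes on $W_{-2}V_1$. In that
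case the forms $\omega_{Z_j}$ vanish on $V_1$, and $r(\xi_i)=0$ if and only if
$r\{x,y\}$ vanishes on $V_i$.
\end{lemma}

\begin{proof}
Choose a dense open $U'\subset C$ such that both maps $e_{i*}:H_1(U')\to H_1(U)$ are
defined. The morphisms $H_1(U')\to\Q(1)$ are the forms $df/f$ with
$f\in\mathcal O(U')^*$. Let $V'$ be their common kernel. The object $W_{-2}H_1(U')$
is semisimple and maps onto $H_1(U')/V'$, so $H_1(U')\cong V'\oplus\Q(1)^n$.

It follows that $V'$ maps onto $H_1(C)$ and has no quotient $\Q(1)$. Therefore
$e_{i*}V'=V_i$, and by strictness $e_{i*}W_{-2}V'=W_{-2}V_i$.

The space of small loops is dual to the space of divisors of degree zero supported
on $C-U'$. Under this duality $W_{-2}V'$ is the annihilator of the principal
divisors. On a combination $w$ of small loops we have
\[
r\{x,y\}(e_{1*}w)=r(e_1^*\{x,y\})(w)=2\pi i\sum_j\langle w,e_1^*Z_j\rangle\log a_j .
\]
The $a_j$ are independent, so the first claim follows.

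Now assume (T). Then $e_1^*\omega_{Z_j}=df_{1j}/f_{1j}$, which vanishes on $V'$.
Likewise $r\{a_j,f_{ij}\}=\log a_j\cdot df_{ij}/f_{ij}$ vanishes on $V'$. So
$r\{x,y\}\circ e_{i*}=r(\xi_i)$ on $V'$, and $V'$ maps onto $H_1(C)$.
\end{proof}

\begin{lemma}\label{onemotive}
The sub-Hodge structure of $H_1(C,\Sigma)$ generated by $\gamma$ is
$\Gamma:=\Q\gamma+H_1(B_1)$. It underlies a submotive, and $\uu\Gamma=H_1(B_0)$.
\end{lemma}

\begin{proof}
The subobjects of $H_1(C)$ are the spaces $H_1(B)$. The class of a chain in
$H_1(C,\Sigma)/H_1(B)$ lies in $F^0$ if and only if it is killed by the holomorphic
forms which vanish on $H_1(B)$. This means that its period lies in $\Lie B$.

Applied to $\gamma$, this gives the first claim. Applied to the elements of
$\gamma+H_1(B_1)$, it shows for $B\subset B_1$ that $\Gamma/H_1(B)$ is semisimple if
and only if $B\supset B_0$. Hence $\uu\Gamma=H_1(B_0)$. Finally $\Gamma$ is the
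realization of the $1$-motive $[\Z\,\partial\gamma\to B_1]$, and $1$-motives are
Nori motives \cite{AB}.
\end{proof}

\begin{theorem}\label{main}
If {\rm(T)}, {\rm(B)} and {\rm(D)} hold, then $\mm(P)\in\Preg$. Otherwise $\mm(P)$ is
not a root of any non-zero polynomial with coefficients in $\Preg$.
\end{theorem}

\begin{proof}
Let $M\subset H$ be the preimage of $\Gamma$. It is a submotive, and as a Hodge
structure it is generated by $\sigma$ and $W_{-2}H$. The kernel of $\nn$ on $H$ is
$G$-stable, and it contains $W_{-2}H$ for reasons of weight. So $\nn\sigma=0$ if and
only if $\nn M=0$. We show in three steps that this is equivalent to the three
conditions. We shall use that $\uu$ kills $W_{-3}H=\Q(2)$.

\emph{Step 1: $\nn M=0$ implies {\rm(T)}.} Let $u\in\uu$ and $u'\in W_{-2}\uu$. Since
$\widetilde V_1\subset W_{-1}M$, we have $u'\widetilde V_1\subset\Q(2)$. Therefore
$u'u\widetilde V_1=uu'\widetilde V_1=0$. The object $V_1/\uu V_1$ is semisimple and
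has no quotient $\Q(1)$, so $\uu V_1=W_{-2}V_1$. It follows that $W_{-2}\uu$ kills
$W_{-2}\widetilde V_1$.

Now $\uu$ acts on $W_{-2}\widetilde V_1$ through a morphism to
$\Hom(W_{-2}V_1,\Q(2))$, which is pure of weight $-2$. By strictness this morphism
is zero. So (\ref{ext}) splits over $W_{-2}V_1$, and (T) follows from Lemmas
\ref{split} and \ref{translate}.

\emph{Step 2: $\nn M=0$ implies {\rm(B)}.} Let $u\in\uu$ and $u'\in W_{-3}\uu$. Then
$u'M\subset\Q(2)$, so $u'uM=uu'M=0$. Hence $W_{-3}\uu$ kills $\uu M+W_{-2}H$. By Lemma
\ref{onemotive} this space contains $\widetilde V_0$.

By Step 1, $W_{-2}V_0$ lifts to a subobject $N$ of $\widetilde V_0$. The algebra
$\uu$ acts on $\widetilde V_0/N$ through a morphism to $\Hom(H_1(B_0),\Q(2))$, which
is pure of weight $-3$. Again this morphism is zero by strictness. So
$\widetilde V_0$ retracts onto $\Q(2)$, and (B) follows from the same two lemmas.

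\emph{Step 3: if {\rm(T)} and {\rm(B)} hold, then $\nn M=0$ is equivalent to
{\rm(D)}.} By the two lemmas, $W_{-2}V_1+V_0$ lifts to a subobject $N$ of $M$. We
have $\nn M\subset\Q(2)$ and $N\cap\Q(2)=0$. So it suffices to consider the action
of $\nn$ on $M/N$.

Let $M'=M/\Q(2)$ and $A=H_1(B_1)/H_1(B_0)$. The object $M'/(W_{-2}V_1+V_0)$ contains
$A$ as the image of $V_1$. It retracts onto $A$ through the semisimple object
$\Gamma/H_1(B_0)$. It is therefore $A\oplus K$ with $K\cong M'/V_1$. Let
$\widetilde A$ and $\widetilde K$ be the preimages of the two summands in $M/N$.
Since $\nn$ kills $\widetilde A$, only $\widetilde K$ matters. Its weights are $0$,
$-2$ and $-4$.

By Lemma \ref{translate} each $\omega_{Z_j}$ defines an element of $F^1K^\vee$. Its
restriction to $W_{-2}K$ is a morphism $z_j:W_{-2}K\to\Q(1)$. If $\partial\gamma=0$,
then $K=W_{-2}K$. In this case $\nn\widetilde K=0$ and every $c_j$ is trivial, so we
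are done.

Assume $\partial\gamma\ne0$. For $a\in\C^*=\operatorname{Ext}^1(\Q,\Q(1))$ let $E_a$ be
the corresponding Kummer extension. The push-out of $K$ along $z_j$ is $E_{c_j}$.
The class of the extension $W_{-2}\widetilde K$ is given by
$r\{x,y\}=\sum\log a_j\cdot z_j$. So it is the sum of the pull-backs of the
$E_{a_j}(1)$ along the $z_j$.

Enlarge $G$ so that it acts on all $E_{a_j}$ and $E_{c_j}$. For $a$ in the span $S$
of the $a_j$ and $c_j$, let $\chi_u(a)\in\Q(1)$ be the off-diagonal entry of
$u\in\uu$ on $E_a$. It is linear in $a$, and it vanishes for all $u$ only if $E_a$
splits. Hence every linear map $S\to\Q(1)$ is of the form $\chi_u$. By strictness we
can take $u\in W_{-2}\uu$.

Let $\sigma'\in\widetilde K$ lift $\gamma$. Up to a fixed sign we have
$u'u\sigma'=\sum_j\chi_{u'}(a_j)\chi_u(c_j)$, and so
\[
[u',u]\,\sigma'=\pm(\chi_{u'}\wedge\chi_u)(\kappa).
\]
Thus $\nn\widetilde K=0$ if and only if $\kappa=0$.

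\emph{Conclusion.} If the three conditions hold, then $M$ is of regulator type and
$[H,\Omega,\sigma]=[M,\Omega,\sigma]$ lies in $\Preg$.

Otherwise suppose that $f(\mm(P))=0$ with $f\in\Preg[t]$. Enlarge $G$ so that it acts
on the coefficients of $f$. Choose $n\in\nn$ with $n\sigma\neq0$. Then
$n\sigma\in\Q(2)$. For $j\in\Z$ the element $\exp(jn)\in G(\Q)$ fixes the
coefficients of $f$. It sends $\mm(P)$ to $\mm(P)+2\pi i\,jq$ for a fixed rational
$q\neq0$. So $f$ has infinitely many roots whose differences are units of
$\mathcal P$. By Vandermonde's determinant, $f=0$.
\end{proof}

\begin{corollary}\label{real}
Assume the period conjecture. Then $m(P)$ is algebraic over $\mathbb L$ if and only
if {\rm(T)}, {\rm(B)} and {\rm(D)} hold. If moreover $r$ is injective on $K_2(C)$,
then in this case $m(P)$ is given by {\rm(\ref{mixed})} with a Bloch element
$\beta$.
\end{corollary}

\begin{proof}
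Combine Theorems \ref{main} and \ref{formula}.
\end{proof}

The same method describes identities. Recall from Remark \ref{special} that our
constructions apply to rational combinations of Mahler measures.

\begin{theorem}\label{relations}
Suppose that $\sum q_i\mm(P_i)$ is zero, or more generally is a period of a motive
which has only even weights. Then {\rm(T)} holds and $r(\xi_1)=0$ for the union of
the curves $P_i=0$ and the chain $\sum q_i\gamma_{P_i}$.
\end{theorem}

\begin{proof}
By assumption $[H,\Omega,\sigma]$ is a period of a motive $M_0$ with even weights.
Let $G$ be the Mumford--Tate group of $H\oplus M_0$, and let $G'$ be the kernel of
its action on $M_0$. Then $\Omega(gg'\sigma)=\Omega(g\sigma)$ for all $g\in G$ and
$g'\in G'$. The vectors $g(g'-1)\sigma$ therefore span a subobject $N\subset M$ on
which $\Omega$ vanishes. In particular $N\cap\Q(2)=0$.

The image of $\sigma$ in $H/N$ is fixed by $G'$, so it generates a subobject with
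even weights. By Lemma \ref{onemotive} it follows that
$\operatorname{gr}^W_{-1}N=H_1(B_1)$. The image of $N$ in $H'$ then contains $V_1$.
So (\ref{ext}) splits over $V_1$, and Lemmas \ref{split} and \ref{translate} apply.
\end{proof}

\begin{remark}
Assume the two conjectures of Corollary \ref{real}. Then behind every linear
relation between Mahler measures in two variables, and behind every formula like
(\ref{smyth}), there is a correspondence with two properties. It fixes the period of
the path, and it kills $\{x,y\}$ up to symbols with a constant entry. Theorem
\ref{formula} then reduces the relation to one between dilogarithms and logarithms.
\end{remark}

\section{Curves of genus $1$}\label{four}

We now specialize to the setting of Boyd's tables. Let $P\in\Z[x,y]$ be absolutely
irreducible and tempered, with coefficients $\pm1$ at the vertices of its Newton
polygon. Assume that $C$ has genus $1$, and let $E/\Q$ be its Jacobian.

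By Beilinson's conjecture for $E$ we mean the statement that
$\Imm r(\xi)(c)\in\pi\Q\,L'(E,0)$ whenever $\xi\in H^2_{\mathcal M}(E,\Q(2))_\Z$ and
$c\in H_1(E)$ satisfies $\overline c=-c$. To apply it we need the following
observation, which is known to experts.

\begin{lemma}\label{integral}
The class $\{x,y\}$ is integral.
\end{lemma}

\begin{proof}
Let $w$ be a discrete valuation of $\Q(C)$ above a prime $p$. We must show that the
tame symbol at $w$ is torsion. This is clear if $w(x)=w(y)=0$. Otherwise the terms of
least valuation in the equation $P(x,y)=0$ lie on one edge of the Newton polygon,
because the coefficients at the vertices are units. The primitive monomial along
this edge is a unit whose residue is algebraic over $\mathbb F_p$, hence a root of
unity. The tame symbol is a power of this residue up to sign.
\end{proof}

\begin{theorem}\label{genusone}
\begin{enumerate}
\item Suppose that $b$ is torsion and that Beilinson's conjecture holds for $E$. Then
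$m(P)\in\Q\,L'(E,0)+D(\beta)/2\pi$, with $\beta$ as in Corollary \ref{galois}.
\item Suppose that $b$ has infinite order and that $\eta(x,y)$ is not exact. Then
$\mm(P)$ is transcendental over $\Preg$. Under the period conjecture, $m(P)$ is
transcendental over $\mathbb L$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part choose a finite map $C\to E$ over $\Q$. It induces an isomorphism
on $H_1$, and the transfer of $\{x,y\}$ is integral by Lemma \ref{integral}. Now
apply Corollary \ref{galois}. In the second part $B_0=J$ and $\xi_0=\{x,y\}$. So (B)
fails, and Theorem \ref{main} applies.
\end{proof}

\section{Examples}\label{five}

Consider first $P_1$. The end points of $\gamma$ are among the ramification points
of $x$. These differ by $2$-torsion points and are defined over $\Q(\sqrt{-3})$. By
Corollary \ref{galois} the character $\chi_{-4}$, which could not be excluded in
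\cite[ch.~4]{Bo}, does not occur. The coefficients follow quickly from the identity
$m(x+1/x+y+1/y+2)=L'(E_{24},0)$ \cite{LR,RZ}, where $E_{24}$ has conductor $24$. For
$P_2$ the symbol vanishes, and so only the Borel regulator is left.

\begin{theorem}
We have
\[
m(P_1)=L'(E_{24},0)+L'(\chi_{-3},-1),\qquad
m(P_2)=\tfrac13L'(\chi_{-7},-1)+\tfrac16L'(\chi_{-15},-1).
\]
\end{theorem}

\begin{proof}
Put $u=x+1/x$. The substitution $y\mapsto1/(xy)$ gives $m(P_1)=m(y^2+2y+u^2)$. On
$|x|=1$ the integrand in Jensen's formula is $2\log|u|$ if $|u|\geq1$, and
$\log|u|+\operatorname{arcosh}(1/|u|)$ if $|u|<1$. The mean of $\log|u|$ is zero.
Therefore
\[
m(P_1)=m(u+y)+m\bigl(u(y+1/y)+2\bigr).
\]
After monomial substitutions these are (\ref{smyth}) and the measure quoted above.

For $P_2$ put $Y=y/x$. The equation becomes $(u+1)(Y+1/Y)+u^2-u-8=0$. Define $X$, $t$
and $T$ by
\[
x=\frac{1+X}{1-X},\qquad Y=\frac{1+tX}{1-tX},\qquad T=\frac{1+t}{1-t}.
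\]
Then $t^2=(u+3)/(u-5)$, and
\[
g:=\frac{t^2(1-X^2)}{1-t^2X^2}=-\frac{u+3}{u+1}=-\frac{(1-T)^2(1+T)}{1+T^3}.
\]
For signs $\epsilon,\epsilon'$ let
$z_{\epsilon,\epsilon'}=(1+\epsilon'tX)/(1-\epsilon\epsilon't)$, so that
$1-z_{\epsilon,\epsilon'}=-\epsilon\epsilon't(1+\epsilon X)/(1-\epsilon\epsilon't)$.
Expanding the wedge products gives
\[
x\wedge Y=T\wedge g-\sum\epsilon\epsilon'\,\delta[z_{\epsilon,\epsilon'}],\qquad
T\wedge g=\delta\bigl(2[T]+[-T]-\tfrac13[-T^3]\bigr).
\]

We integrate $\eta(x,Y)$ along $x=e^{i\theta}$, $0\le\theta\le\pi$, on the branch
$\Imm t>0$. There $|Y|\leq1$, so the integral is $\pi m(P_2)$. The function $T$ runs
from $-\overline s$ to $a$, where
\[
s=\frac{1+\sqrt{-15}}4,\qquad a=\frac{3+\sqrt{-7}}4 .
\]
The sum $\sum\epsilon\epsilon'D(z_{\epsilon,\epsilon'})$ is zero at $\theta=\pi$. At
$\theta=0$ it is $4D(t)$, which equals $2D(T)-2D(-T)$ by Kummer's formula \cite{Za}.
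Altogether
\[
3\pi\,m(P_2)=D(\beta_7)+D(\beta_{15}),\quad
\beta_7=6[a]+3[-a]-[-a^3],\quad\beta_{15}=9[s]-[s^3].
\]

For $|z|=1$ we have $2\delta[z]=z\wedge|1-z|^2$. Also $|1-a|^2=|1-a+a^2|=\frac12$ and
$|1-s|^2=|1+s+s^2|=\frac32$. So both $\beta_f$ are Bloch elements. The only roots of
unity in $K=\Q(\sqrt{-f})$ are $\pm1$, so $2\beta_f$ lies in the integral Bloch group
of $K$.

By \cite[Example following Corollary 2.5, and \S3]{BJ}, the values of $D$ on this
group are integer multiples of $2\pi L'(\chi_{-f},-1)/|K_2(\mathcal O_K)|$. By Tate's
appendix to \cite{BT}, the integral group $K_2(\mathcal O_K)$ has order $2$ for
$f=7,15$. So $D(\beta_f)/\pi L'(\chi_{-f},-1)$ lies in $\frac12\Z$. The values
\begin{align*}
D(\beta_7)&=5.333\ldots,&\pi L'(\chi_{-7},-1)&=5.333\ldots,\\
D(\beta_{15})&=9.415\ldots,&\pi L'(\chi_{-15},-1)&=18.831\ldots
\end{align*}
show that the two quotients are $1$ and $\frac12$.
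\end{proof}

We turn to the negative side. After a monomial substitution $P_3$ is the polynomial
$y^2+(x^2+1)y+x^3$, for which a further unsuccessful search for a formula is
reported in \cite{Zh}. Boyd expected that a reciprocal polynomial of genus $1$ always
gives an L-value (see \cite[ch.~1]{Bo}). We test this on the reciprocal tempered
polynomial
\[
P_4=x(x-1)^2(y+1)^2-(x^2+1)^2y .
\]

\begin{theorem}
The formal periods $\mm(P_3)$ and $\mm(P_4)$ are transcendental over $\Preg$. Under
the period conjecture, $m(P_3)$ and $m(P_4)$ are transcendental over $\mathbb L$.
\end{theorem}

\begin{proof}
We check the two hypotheses of the second part of Theorem \ref{genusone}. We use the
following fact about integral Weierstrass equations over $\Q(\sqrt{-2})$. A point
whose abscissa has valuation $-6$ at $\sqrt{-2}$ has infinite order, because it lies
in a torsion-free subgroup of the formal group \cite[IV.6.4]{Si}.

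\emph{The polynomial $P_3$.} We have $P_3-x^2y^2P_3(1/x,1/y)=(x+y)(1-xy)$. So the
curve meets the torus in the real point $(-1,-1)$, which cannot occur in
$\partial\gamma$, and in the four points $p_x=(x,-x)$ with $x^4=-1$. At $p_x$ we have
\[
\frac{d\log|y|}{d\arg x}=\Imm\frac{x\,\partial_xP_3}{y\,\partial_yP_3}
=\Imm\frac{2-x}{2+x},
\]
whose sign is opposite to that of $\Imm x$. Hence, with $\zeta=e^{\pi i/4}$,
\[
\partial\gamma=\pm\bigl((p_\zeta)+(p_{\zeta^3})-(p_{\zeta^5})-(p_{\zeta^7})\bigr).
\]
In the coordinates $X=-x$, $Y=x^2y$ the curve is $Y^2+Y=X^3-X^2$. The group law gives
$Q:=p_\zeta+p_{\zeta^3}=(2+\sqrt{-2},\,1+2\sqrt{-2})$. The point
$b=\pm(Q-\overline Q)$ has abscissa $-33/8$, so it has infinite order.

Consider the cycle on which $Y=-\frac12(1+i\tan\phi)$ with $|\phi|\le\pi/2$, and $X$
is real. On it $X<0$ and $X^2(1-X)=|Y|^2=(2\cos\phi)^{-2}$. Since
$\int\log(2\cos\phi)\,d\phi=0$, we get
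\[
\int\eta(x,y)=\int\eta(X,Y)=\int\log|X|\,d\phi=-\frac12\int\log(1-X)\,d\phi\neq0 .
\]

\emph{The polynomial $P_4$.} With $u=x+1/x$ the equation is $(u-2)(y+1/y+2)=u^2$. So
\[
y-\frac1y=\frac{us}{u-2},\qquad s^2=u^2-4u+8 .
\]
The curve is a double cover of the $x$-line with four branch points, and it has genus
$1$. Above $|x|=1$ lie two loops, $s>0$ and $s<0$. On the first
\[
\log|y|=2\operatorname{arsinh}\frac{u}{2\sqrt{2-u}},
\]
and on the second $\log|y|$ has the opposite sign. Comparing the values at $u$ and
$-u$ shows that the mean of $\log|y|$ over the first loop is positive. So $\eta(x,y)$
is not exact.

The chain $\gamma$ consists of the half $u\geq0$ of the first loop and the half
$u\leq0$ of the second. In the coordinates $(x,s)$, with $s_0=2\sqrt2$, we have
\[
\partial\gamma=\pm\bigl((i,s_0)+(-i,-s_0)-(-i,s_0)-(i,-s_0)\bigr).
\]
The functions $z=4/(u-2)$ and $w=(x-1/x)sz^2/8$ map $C$ to the elliptic curve
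$w^2=(z+1)(z^2+4)$. They send $b$ to $\pm4Q$, where $Q=(-2,2\sqrt{-2})$. The
abscissas of $2Q$ and $4Q$ are $-3/2$ and $-561/200$. So $b$ has infinite order.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AB} J. Ayoub, L. Barbieri-Viale, \emph{Nori $1$-motives}, Math. Ann. 361
(2015).
\bibitem{BT} H. Bass, J. Tate, \emph{The Milnor ring of a global field}, in:
Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973.
\bibitem{Be} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J.
Soviet Math. 30 (1985).
\bibitem{Bo} H. Bornhorn, \emph{Mahler measures, K-theory and values of
L-functions}, arXiv:1503.06069.
\bibitem{Boyd} D. Boyd, \emph{Mahler's measure and special values of
$L$-functions}, Experiment. Math. 7 (1998).
\bibitem{BRV} D. Boyd, F. Rodriguez-Villegas, \emph{Mahler's measure and the
dilogarithm (I)}, Canad. J. Math. 54 (2002).
\bibitem{Br} F. Brown, \emph{Notes on motivic periods}, Commun. Number Theory Phys.
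11 (2017).
\bibitem{BJ} D. Burns, R. de Jeu, H. Gangl, A. Rahm, D. Yasaki, \emph{Hyperbolic
tessellations and generators of $K_3$ for imaginary quadratic fields}, Forum Math.
Sigma 9 (2021); arXiv:1909.09091.
\bibitem{De} C. Deninger, \emph{Deligne periods of mixed motives, $K$-theory and the
entropy of certain $\Z^n$-actions}, J. Amer. Math. Soc. 10 (1997).
\bibitem{Go1} A. Goncharov, \emph{Volumes of hyperbolic manifolds and mixed Tate
motives}, J. Amer. Math. Soc. 12 (1999).
\bibitem{Go2} A. Goncharov, \emph{Polylogarithms, regulators, and Arakelov motivic
complexes}, J. Amer. Math. Soc. 18 (2005).
\bibitem{GM} A. Guilloux, J. March\'e, \emph{Volume function and Mahler measure of
exact polynomials}, Compos. Math. 157 (2021).
\bibitem{HM} A. Huber, S. M\"uller-Stach, \emph{Periods and Nori motives}, Springer,
2017.
\bibitem{LR} M. Lal\'{\i}n, M. Rogers, \emph{Functional equations for Mahler measures
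of genus-one curves}, Algebra Number Theory 1 (2007).
\bibitem{LSZ} M. Lal\'{\i}n, D. Samart, W. Zudilin, \emph{Further explorations of
Boyd's conjectures and a conductor 21 elliptic curve}, arXiv:1507.08743.
\bibitem{Ma} V. Maillot, \emph{G\'eom\'etrie d'Arakelov des vari\'et\'es toriques et
fibr\'es en droites int\'egrables}, M\'em. Soc. Math. Fr. 80 (2000).
\bibitem{MS} Y. Meemark, D. Samart, \emph{Mahler measures of a family of
non-tempered polynomials and Boyd's conjectures}, arXiv:1907.08389.
\bibitem{RV} F. Rodriguez-Villegas, \emph{Modular Mahler measures I}, in: Topics in
number theory, Kluwer, 1999.
\bibitem{Ro} M. Rogers, \emph{Predicting the rational numbers in Beilinson's
conjecture for elliptic curves}, arXiv:2612.29574.
\bibitem{RZ} M. Rogers, W. Zudilin, \emph{From $L$-series of elliptic curves to
Mahler measures}, Compos. Math. 148 (2012).
\bibitem{Ru} D. Rudenko, \emph{The strong Suslin reciprocity law}, Compos. Math. 157
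(2021).
\bibitem{Sa} D. Samart, \emph{Mahler measure of a non-reciprocal family of elliptic
curves}, arXiv:2301.05390.
\bibitem{Si} J. Silverman, \emph{The arithmetic of elliptic curves}, Springer, 1986.
\bibitem{Sm} C. Smyth, \emph{On measures of polynomials in several variables}, Bull.
Austral. Math. Soc. 23 (1981).
\bibitem{Tr} T. H. Trieu, \emph{The Mahler measure of exact polynomials in three
variables}, arXiv:2310.06563.
\bibitem{Va} S. Vandervelde, \emph{The Mahler measure of parametrizable
polynomials}, J. Number Theory 128 (2008).
\bibitem{Za} D. Zagier, \emph{The dilogarithm function}, in: Frontiers in number
theory, physics, and geometry II, Springer, 2007.
\bibitem{Zh} H. Zheng, \emph{Boyd's conductor-11 Mahler measure conjecture: proof of
the split-integral identity (C3), with an exact structural analysis of the family
$S_k$}, arXiv:2609.26119.
\end{thebibliography}

\end{document}
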